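# Tadpole-free Orientifolds of Type 0B Strings in Nine and Fewer Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct orientifolds of type 0B strings with constant dilaton which have neither tachyons nor massless disk or crosscap tadpoles. They exist in every dimension $3\le D\le 9$. The nine-dimensional model has gauge group $SU(2)$ and a finite, positive one-loop vacuum energy. For $D\le 8$ the models fill open regions of moduli space, where every scalar is either massive or an exact tree-level modulus. They contain no open strings and no fermions. We show that this is unavoidable, and that no such model exists in ten dimensions.

## 1. Introduction

The spectrum of the type 0B string [1] is purely bosonic and starts with a tachyon. Sagnotti [2] found a Klein bottle projection which removes this state. Blumenhagen, Font and Lüst [3] traced the projection to the world-sheet parity $\Omega'=\Omega(-1)^{F_R}$. They gave a D-brane description of the ten-dimensional model and of compactifications to six and four dimensions, see also [4,5]. The R-R tadpoles of these models are cancelled by D-branes whose tension remains uncompensated. Flat space therefore fails to be a solution already at disk order, and has to be corrected as in [6].

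One would like to be rid of the tachyons and the tadpoles at the same time. With a chiral GSO projection, and hence with closed string fermions, this can be done by Scherk–Schwarz compactification [7]. For type 0 strings much less is known. The six-dimensional $\mathbb Z_{4B}$ model of [3] needs no branes. However, we will see that it contains tachyonic Kaluza–Klein or winding modes, except possibly at isolated points of its moduli space.

The closest earlier work is by Israël and Niarchos [8]. They found type 0′ vacua without tachyons and tadpoles in non-critical strings with a linear dilaton, and remarked that they knew no example with constant dilaton. They also examined a model, suggested by Angelantonj, in which $\Omega'$ is combined with a half shift on a circle. That model has no massless tadpole, but it has a tachyon at every radius.

In this paper we solve the constant dilaton problem in all dimensions. Throughout, *tadpole-free* means that the one-point functions of all massless fields vanish at the order of the disk and the projective plane. We first show that a tachyon-free type 0 orientifold on any compact unitary background has a dilaton tadpole whenever it contains space-filling D-branes. This excludes $D=10$.

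We then add one $\mathbb Z_2$ twist to the circle model of [8] and determine exactly when the resulting orientifold of $T^d$ is tachyon-free. On a circle this happens at a single radius, and for $d\ge2$ it happens on a non-empty open set of metrics. We also obtain models with non-abelian gauge groups in every dimension up to nine.

The ingredients are known separately. The twisted circle is the super-affine theory of [9], which was used for two-dimensional type 0 strings in [10]. Shifted parities whose orientifold planes couple only to massive fields appear in [11,8,12]. The description of $\Omega'$ by $\mathrm{Pin}^+$ world-sheets is taken from [13]. To our knowledge the vacua built from them below are new.

## 2. Review of the type 0′ model

We work in light-cone gauge and set $\alpha'=1$. The $SO(2r)$ characters are

$$
O_{2r}=\frac{\theta_3^r+\theta_4^r}{2\eta^r},\qquad V_{2r}=\frac{\theta_3^r-\theta_4^r}{2\eta^r},\qquad S_{2r}=C_{2r}=\frac{\theta_2^r}{2\eta^r}. \tag{2.1}
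$$

After bosonization, the eight left- and right-moving fermions carry weights $\lambda,\tilde\lambda\in D_4^*$, which lie in the classes $o,v,s,c$. Type 0B contains the sectors $(o,o)$, $(v,v)$, $(s,s)$ and $(c,c)$. The tachyon is the ground state of $(o,o)$.

The parity of [3] acts as

$$
\Omega'\psi\,\Omega'^{-1}=\tilde\psi,\qquad \Omega'\tilde\psi\,\Omega'^{-1}=\psi,\qquad \Omega'|0\rangle_{NSNS}=-|0\rangle_{NSNS}. \tag{2.2}
$$

Apart from the overall minus sign, which belongs to the ghost vacuum, this is an involutive automorphism of the light-cone conformal field theory. It exchanges $\lambda$ and $\tilde\lambda$. On an NS-NS state with $\lambda=\tilde\lambda$ the automorphism gives $(-1)^{\lambda^2}$, from reordering the fermions.

The Klein bottle is proportional to $V_8-O_8+S_8-C_8$, and its tree channel contains a massless R-R 10-form. Cancelling this tadpole requires D9-branes with gauge group $U(32)$. This is the only tachyon-free type 0 orientifold in ten dimensions [2,13].

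## 3. The dilaton tadpole

By a type 0 background we mean $\mathbb R^{1,D-1}\times\mathcal C$ with $D\ge3$ and a single spin structure summed over. Here $\mathcal C$ is any compact unitary $N=(1,1)$ superconformal theory with a unique vacuum and $c=\frac32(10-D)$. Orbifold twists are included in $\mathcal C$, so all models of [3] are of this kind. The closed strings are bosons, and the identity operator of $\mathcal C$ always gives a tachyon.

Consider a parity $\Pi$ which commutes with the Poincaré group. Choosing the sign of $\tilde\psi$ suitably, we have

$$
\Pi\psi^\mu\Pi^{-1}=\tilde\psi^\mu,\qquad \Pi\tilde\psi^\mu\Pi^{-1}=\kappa\,\psi^\mu,\qquad \Pi|0\rangle=\xi|0\rangle,\qquad \kappa,\xi=\pm1 . \tag{3.1}
$$

It follows that

$$
\Pi\,\psi^\mu_{-1/2}\tilde\psi^\nu_{-1/2}|0\rangle=-\kappa\xi\,\psi^\nu_{-1/2}\tilde\psi^\mu_{-1/2}|0\rangle . \tag{3.2}
$$

Keeping the graviton requires $\kappa\xi=-1$, and removing the tachyon requires $\xi=-1$. Hence $\kappa=+1$, so that $\Pi^2=1$ on the world-sheet fermions. This is the $\mathrm{Pin}^+$ case of [13].

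The boundary of a crosscap runs twice around an orientation-reversing cycle. The fermions pick up $\Pi^2=1$ along it and are periodic ([13], section 2.2.2). Thus for every $\mathcal C$ the crosscap state lies entirely in the R-R sector and does not couple to the dilaton.

Now consider a space-filling brane $a$, which may be any superconformal boundary condition of $\mathcal C$. The graviton and the dilaton lie in the identity module of $\mathcal C$. In that module the boundary state is $\gamma_a$ times the NS-NS boundary state of a flat space-filling brane. The number $\gamma_a>0$ is the Affleck–Ludwig $g$-factor, which measures the tension [14]. The two gluing signs for the fermions give opposite couplings to the tachyon but equal couplings to the dilaton [15,3]. For $N_a$ branes of type $a$ we conclude that

$$
\text{dilaton tadpole}\ \propto\ \sum_a N_a\gamma_a,\qquad \gamma_a>0 . \tag{3.3}
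$$

*A tachyon-free type 0 orientifold therefore has vanishing dilaton tadpole if and only if it contains no space-filling branes.*

The tadpole found in [3] can thus not be cured by another choice of branes or of $\mathcal C$, as long as an open string sector is present. A tadpole-free model has no fermions in its perturbative spectrum, and its crosscap must decouple from all massless R-R fields by itself. By section 2 this is impossible for $D=10$.

## 4. The twisted orientifold

We compactify type 0B on $T^d$, $d=10-D$, with metric $G_{ij}$ and vanishing $B$-field. For momenta $n_i$ and windings $w^i$ we write $|n|^2=G^{ij}n_in_j$ and $|w|^2=G_{ij}w^iw^j$. The orientifold group is

$$
\{1,g\}\times\{1,\Omega'\delta\},\qquad \delta=(-1)^{n_1},\qquad g=(-1)^{F_L^s}(-1)^{w^1}. \tag{4.1}
$$

Here $F_L^s$ is the left-moving space-time fermion number, so $(-1)^{F_L^s}$ is $-1$ in the R-R sector and $+1$ in the NS-NS sector. Both $g$ and $\delta$ act trivially on $\partial X$ and $\psi$, and hence on the supercurrents. For $d=1$ and without $g$, this is the circle model of [8].

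### 4.1. The torus amplitude

The charges $x=(\lambda,\tilde\lambda;n,w)$ of type 0B on $T^d$ form an even self-dual lattice $\Gamma_0$, with

$$
x\cdot x=\lambda^2-\tilde\lambda^2+2n_iw^i .
$$

We have $g=e^{2\pi i\,u\cdot x}$, where

$$
u=(v_0,0;\tfrac12e_1,0),\qquad v_0=(1,0,0,0),\qquad u\cdot u=1 . \tag{4.2}
$$

Let $\Gamma_+$ and $\Gamma_-$ be the subsets of $\Gamma_0$ on which $g=+1$ and $g=-1$. The orbifold by $g$ is the lattice theory based on

$$
\Gamma=\Gamma_+\cup(u+\Gamma_-). \tag{4.3}
$$

Since $2u\in\Gamma_+$, this is a lattice. For $x\in\Gamma_-$ the number $2u\cdot x$ is odd, so $(u+x)^2$ is even. Finally, $\Gamma$ and $\Gamma_0$ both contain $\Gamma_+$ with index two. Hence $\Gamma$ is even and self-dual, and the orbifold is modular invariant. Its sectors are listed in Table 1. The components $n_i,w^i$ with $i>1$ are arbitrary integers.

| sector | $(\lambda,\tilde\lambda)$ | $n_1$ | $w^1$ |
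|---|---|---|---|
| untwisted NS-NS | $(o,o),\ (v,v)$ | $\mathbb Z$ | even |
| untwisted R-R | $(s,s),\ (c,c)$ | $\mathbb Z$ | odd |
| twisted NS-NS | $(o,v),\ (v,o)$ | $\mathbb Z+\frac12$ | odd |
| twisted R-R | $(s,c),\ (c,s)$ | $\mathbb Z+\frac12$ | even |

**Table 1:** *Closed string sectors of the orbifold by $g$.*

All states are space-time bosons. Let $N,\tilde N$ denote the levels, including $\lambda^2/2$ and $\tilde\lambda^2/2$. Then

$$
L_0=\tfrac14|n+w|^2+N,\qquad \bar L_0=\tfrac14|n-w|^2+\tilde N,\qquad M^2=4L_0-2=4\bar L_0-2 , \tag{4.4}
$$

where $n$ and $w$ are added using the metric. The torus amplitude is

$$
\mathcal T=\frac12\int_{\mathcal F}\frac{d^2\tau}{\tau_2^{1+D/2}}\;\frac{1}{|\eta|^{24}}\sum_{x\in\Gamma}q^{\frac12\lambda^2+\frac14|n+w|^2}\,\bar q^{\,\frac12\tilde\lambda^2+\frac14|n-w|^2}. \tag{4.5}
$$

### 4.2. The parity in the twisted sector

We must check that $\Omega'\delta$ extends to an involution of the orbifold. Write $\Omega'\delta=-P$, where $P$ is an automorphism of the $\Gamma_0$ theory. It lifts the map

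$$
\sigma:(\lambda,\tilde\lambda;n,w)\mapsto(\tilde\lambda,\lambda;n,-w). \tag{4.6}
$$

By section 2, it acts on an invariant NS-NS vector $y=(\lambda,\lambda;n,0)$ with the sign

$$
\epsilon(y)=(-1)^{\lambda^2+n_1}. \tag{4.7}
$$

Table 1 shows that $\sigma$ preserves $\Gamma_+$ and $\Gamma$. It also preserves the commutator $(-1)^{x\cdot x'}$ of the cocycle, so it can be lifted to the $\Gamma$ theory. Two lifts differ by a character of the lattice, and every character of $\Gamma_+$ extends to $\Gamma$. We can therefore choose a lift which agrees with $P$ on $\Gamma_+$, and we again call it $P$.

The square $P^2$ multiplies the vertex operator $V_x$ by a character $\chi(x)$ which is trivial on $\Gamma_+$. To compute it, put $V'=PV_xP^{-1}\propto V_{\sigma x}$. Since $x\cdot\sigma x=0$, the leading term in the product of $V_x$ and $V'$ is a power of $|z|$ times $V_{x+\sigma x}$. This term does not depend on the order of the two factors. As $P$ maps $V_xV'$ to $\chi(x)V'V_x$, we obtain

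$$
\chi(x)=\epsilon(x+\sigma x). \tag{4.8}
$$

It suffices to evaluate this on one twisted vector. We take

$$
x=(s_0,c_0;\tfrac12e_1,0),\qquad s_0=\tfrac12(1,1,1,1),\qquad c_0=\tfrac12(1,-1,-1,-1). \tag{4.9}
$$

Then $x+\sigma x=(v_0,v_0;e_1,0)$, and (4.7) gives $\chi(x)=+1$. Thus $P^2=1$ in all sectors.

The shift is essential here. Without $\delta$ we would find $\chi(x)=-1$, which is the familiar fact that $\Omega'$ has order four in type 0A.

### 4.3. The Klein bottle amplitude

Only vectors with $w=0$ and $\lambda=\tilde\lambda$ contribute to the trace of $\Omega'\delta$. By Table 1 they all lie in the untwisted NS-NS sector. Hence

$$
\mathcal K=\frac12\int_0^\infty\frac{dt}{t^{1+D/2}}\;\frac{V_8-O_8}{\eta^8}(2it)\sum_{n\in\mathbb Z^d}(-1)^{n_1}e^{-\pi t|n|^2}. \tag{4.10}
$$

We put $l=1/(2t)$ and use

$$
\frac{\theta_4^4}{\eta^{12}}(2it)=(2t)^4\,\frac{\theta_2^4}{\eta^{12}}(il).
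$$

Poisson resummation then gives the tree channel amplitude

$$
\widetilde{\mathcal K}=-16\sqrt{\det G}\int_0^\infty dl\;\frac{S_8+C_8}{\eta^8}(il)\sum_{w\in e_1+2\mathbb Z^d}e^{-\pi l|w|^2/2}. \tag{4.11}
$$

### 4.4. Tadpole cancellation

The states exchanged in (4.11) are R-R states with $n=0$ and $w^1$ odd. They occur in the second line of Table 1, as open-closed consistency demands, and they all enter with the sign of R-R exchange. There is no NS-NS term, in agreement with section 3.

Every exchanged state has $M^2\ge|w|^2>0$. Thus (4.11) converges at $l\to\infty$, and no D-branes have to be introduced. For every metric $G$, all massless tadpoles vanish.

### 4.5. Massless spectrum

By (4.4), a state with $M^2\le0$ has $L_0=\bar L_0\le\frac12$. We go through the sectors in turn.

In the R-R sectors $N,\tilde N\ge\frac12$, so such a state would need $n=w=0$. This does not occur in Table 1. Hence all R-R fields are massive.

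In $(v,v)$ we again need $n=w=0$. The states $\psi^M_{-1/2}\tilde\psi^N_{-1/2}|0\rangle$ are massless, and the projection keeps their symmetric part.

In $(o,v)$ we have $\tilde N\ge\frac12$, so there is no tachyon. A massless state needs $n=w$ and $N=0$, and therefore $|w|^2=\frac12$. The sector $(v,o)$ is the image of $(o,v)$ under the parity.

In $(o,o)$ the levels are integers, so $N=\tilde N=0$. This leaves the modes of the ten-dimensional tachyon, with

$$
M^2=|n|^2+|w|^2-2,\qquad n_iw^i=0,\qquad w^1\ \text{even}. \tag{4.12}
$$

If $w\neq0$, the parity exchanges $(n,w)$ with $(n,-w)$, and one combination survives. For given $w$ the lightest such state has $n=0$. If $w=0$, the parity acts as $-(-1)^{n_1}$, and the state survives precisely when $n_1$ is odd.

*The orientifold is therefore tachyon-free if and only if*

$$
\begin{aligned}
|n|^2&\ge2\quad\text{for all } n\in\mathbb Z^d \text{ with } n_1\text{ odd},\\
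|w|^2&\ge2\quad\text{for all } w\in\mathbb Z^d\setminus\{0\} \text{ with } w^1\text{ even}.
\end{aligned}\tag{4.13}
$$

Suppose that all these inequalities are strict. Then all surviving states (4.12) are massive. There is also no vector with $|w|^2=\frac12$, since $2w$ would saturate the second line of (4.13). The complete massless spectrum is then the one in Table 2.

| sector | massless fields |
|---|---|
| untwisted NS-NS | graviton, dilaton, $d$ vectors $G_{\mu i}$, $\frac12d(d+1)$ scalars $G_{ij}$ |
| untwisted R-R | none |
| twisted NS-NS | none |
| twisted R-R | none |

**Table 2:** *Massless spectrum when (4.13) holds strictly.*

The scalars $G_{ij}$ are exactly marginal, and all scalars other than these and the dilaton have $M^2>0$. Such a vacuum is classically stable. It remains to solve (4.13).

## 5. The nine-dimensional model

### 5.1. The $SU(2)$ point

On a circle of radius $R$ the conditions (4.13) read

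$$
\frac1{R^2}\ge2,\qquad 4R^2\ge2 . \tag{5.1}
$$

Without the twist $g$, the mode with $w^1=1$ would be present and the second condition would be $R^2\ge2$. This is the contradiction found in [8]. With the twist there is exactly one solution,

$$
R^2=\alpha'/2 . \tag{5.2}
$$

At this radius the left- and right-moving momenta are $p_{L,R}=n_1\pm\frac12w^1$. We append them to $\lambda$ and $\tilde\lambda$ as fifth components. The four lines of Table 1 then combine into the pairs of $D_5^*$ vectors whose sum lies in $D_5$, and (4.7) becomes $(-1)^{\lambda^2}$ for the five-component weight. The amplitudes reduce to

$$
\begin{aligned}
\mathcal T&=\frac12\int_{\mathcal F}\frac{d^2\tau}{\tau_2^{11/2}}\;\frac{|O_{10}|^2+|V_{10}|^2+S_{10}\bar C_{10}+C_{10}\bar S_{10}}{|\eta|^{14}},\\[2pt]
\mathcal K&=\frac12\int_0^\infty\frac{dt}{t^{11/2}}\;\frac{V_{10}-O_{10}}{\eta^7}(2it),\\[2pt]
\widetilde{\mathcal K}&=-2^{7/2}\int_0^\infty dl\;\frac{S_{10}+C_{10}}{\eta^7}(il).
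\end{aligned}\tag{5.3}
$$

In this form the result can be read off directly. The only tachyon in $\mathcal T$ is the ground state of $|O_{10}|^2$, and $\mathcal K$ removes it. The tree channel contains only $SO(10)$ spinors, which have weight $\frac58$ and hence $M^2\ge\frac12$.

The internal theory consists of three free fermions with supercurrent proportional to $\psi^1\psi^2\psi^3$ [9]. The massless states form the symmetric square of $\mathbf{10}=\mathbf 7+\mathbf 3$ and are listed in Table 3.

| field | $SU(2)$ representation | states |
|---|---|---|
| graviton | $\mathbf 1$ | 27 |
| dilaton | $\mathbf 1$ | 1 |
| vectors | $\mathbf 3$ | 21 |
| scalars | $\mathbf 5+\mathbf 1$ | 6 |

**Table 3:** *Massless spectrum in nine dimensions.*

This form also allows two independent checks of section 4.2. First, $\mathcal K$ is a simple current Klein bottle [16] of the charge conjugation invariant of $SO(10)_1$, with the spinor as the current. Second, the anomaly of a $\mathrm{Pin}^+$ world-sheet counts Majorana fermions modulo two [13], and here there are ten. The second check extends to all models of section 4, since they are obtained from this one by adding circles and varying $G_{ij}$.

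The model is only marginally stable. By (5.1), any change of the radius makes one of the massless scalars tachyonic. This defect disappears in section 6.1.

### 5.2. The vacuum energy

The one-loop vacuum energy is

$$
\Lambda=-\frac{\mathcal T+\mathcal K}{2\,(4\pi^2\alpha')^{D/2}} . \tag{5.4}
$$

The variables $\tau_2$ and $t$ are the same Schwinger parameter, so the two integrands have to be added before the upper limit is sent to infinity. For $t\ge1$ their sum is

$$
t^{-1-D/2}\sum e^{-\pi tM^2},
$$

where the sum runs over the physical states. This is integrable whenever there is no tachyon. The rest of $\mathcal F$ is compact, and the region $t\to0$ of $\mathcal K$ is finite by section 4.4. Thus $\Lambda$ is finite for every solution of (4.13).

One might expect a theory of bosons to have $\Lambda<0$. In nine dimensions, however, the exchange of massive R-R fields between the crosscaps dominates. We show in the appendix that

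$$
\Lambda>\frac{110}{(4\pi^2\alpha')^{9/2}} . \tag{5.5}
$$

For oriented closed strings, the absence of tachyons forces an asymptotic cancellation between bosons and fermions [17]. There is no conflict with this result, since $\mathcal T$ by itself does contain a tachyon.

## 6. Compactifications to eight and fewer dimensions

### 6.1. Classically stable models

On $T^2$ we choose

$$
G_{ij}=\frac1{\sqrt{15}}\begin{pmatrix}2&1\\1&8\end{pmatrix},\qquad G^{ij}=\frac1{\sqrt{15}}\begin{pmatrix}8&-1\\-1&2\end{pmatrix}. \tag{6.1}
$$

For $n_1$ odd, $n_2-\frac12n_1$ is a half-integer, and so

$$
|n|^2=\frac2{\sqrt{15}}\left[\frac{15}4n_1^2+\Big(n_2-\frac{n_1}2\Big)^2\right]\ge\frac8{\sqrt{15}} . \tag{6.2}
$$

For $w=(2j,k)\neq0$ we find

$$
|w|^2=\frac4{\sqrt{15}}\left[2j^2+jk+2k^2\right]\ge\frac8{\sqrt{15}}, \tag{6.3}
$$

because the bracket is an integer which is at least $\frac32(j^2+k^2)$.

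Since $8/\sqrt{15}>2$, both conditions (4.13) hold strictly. The two minima depend continuously on the metric, so the conditions hold strictly on a neighbourhood of (6.1). The lightest surviving mode of the ten-dimensional tachyon has $\alpha'M^2=8/\sqrt{15}-2$.

This has a simple nine-dimensional interpretation. Increasing $R$ slightly beyond (5.2) makes the winding mode massive and the momentum mode tachyonic. The momentum mode is charged under $U(1)\subset SU(2)$, whereas the winding mode is neutral. The component $G_{12}$ is a Wilson line for this $U(1)$, and it lifts the momentum mode as well.

For $d>2$ we add $d-2$ orthogonal circles with $R^2>2$. Momenta along them can only increase $|n|^2$, and any winding around them contributes more than $2$ to $|w|^2$. So (4.13) again holds strictly, and it continues to do so under arbitrary small changes of all $G_{ij}$.

*Hence for every $3\le D\le8$ there is a non-empty open set in moduli space on which the orientifold (4.1) is tachyon-free, tadpole-free and classically stable.* Besides the graviton and the dilaton, the six-dimensional model has four vectors and 10 moduli. The four-dimensional model has six vectors and 21 moduli.

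### 6.2. Models with non-abelian gauge groups

The form (5.3) generalizes to lower dimensions. Let $H$ be a compact semisimple group of dimension $3d$. Free fermions in the adjoint representation of $H$ define an $N=1$ theory with $c=\frac32d$ and supercurrent proportional to $f_{abc}\psi^a\psi^b\psi^c$ [18]. We take this theory, on both sides, as $\mathcal C$.

There are now $2r=8+2d$ light-cone fermions. We choose the GSO projection given by the even self-dual lattice

$$
\{(\lambda,\tilde\lambda)\in D_r^*\times D_r^*\ :\ \lambda+\tilde\lambda\in D_r\}. \tag{6.4}
$$

Let $P$ exchange all left- and right-moving fermions, so that it also exchanges the supercurrents. It extends to the R-R sector as in section 4.2. For a spinor weight $\rho$, the R-R vector $x=(\rho,-\rho)$ satisfies $x+\sigma x=0$. Hence (4.8) gives $P^2=1$.

The R-R sector does not contribute to the Klein bottle. For odd $r$ it contains no invariant vector. For even $r$ the two spinor classes enter with opposite signs, because they differ by the class $v$. Using $r+D-2=12$ we obtain

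$$
\mathcal K=-\frac12\int_0^\infty\frac{dt}{t^{1+D/2}}\,\frac{\theta_4^r}{\eta^{12}}(2it),\qquad
\widetilde{\mathcal K}=-2^{D/2-1}\int_0^\infty dl\;\frac{\theta_2^r}{\eta^{12}}(il). \tag{6.5}
$$

The only state with $L_0<\frac12$ is the NS-NS vacuum, which is projected out. The lightest state in the tree channel has $M^2=4\cdot\frac r8-2=\frac d2$. These models are therefore tachyon-free and tadpole-free for all $d\ge1$.

Their massless fields are the graviton, the dilaton, the gauge bosons of $H$, and scalars in the symmetric square of the adjoint representation. The possible groups for $D\ge4$ are given in Table 4. The scalars have a cubic potential built from two structure constants. So, as in nine dimensions, these enhanced symmetry points are not local minima.

| $D$ | gauge group $H$ |
|---|---|
| $9,\ 8,\ 7,\ 6$ | $SU(2)^{10-D}$ |
| $5$ | $SU(2)^5$, $\ SU(4)$ |
| $4$ | $SU(2)^6$, $\ SU(4)\times SU(2)$, $\ SO(5)\times SU(3)$ |

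**Table 4:** *Gauge groups of the free fermion models, up to finite quotients.*

### 6.3. Comparison with the $T^4/\mathbb Z_{4B}$ orientifold

The $\mathbb Z_{4B}$ model of [3] is generated by $\Omega'\omega$, where $\omega$ is a rotation of $T^4$ with $\omega^2=-1$. It has no tadpoles, and the zero mode of the tachyon is projected out. Let us examine the other modes.

The generator acts on the Narain lattice as $(p_L,p_R)\mapsto(\omega p_R,\omega p_L)$. Its square is $-1$, so every non-zero vector lies in an orbit of length four. Each orbit with $p_L^2=p_R^2$ leaves one invariant scalar, with $M^2=p_L^2+p_R^2-2$. All other lattice vectors satisfy

$$
p_L^2+p_R^2\ge|p_L^2-p_R^2|\ge2 .
$$

The model is thus tachyon-free only if the Narain lattice has minimal norm at least two in the positive metric $p_L^2+p_R^2$. In this metric it is an eight-dimensional lattice of unit covolume. By the theorems of Blichfeldt and Vetchinkin [19], such a lattice has minimal norm at most two, with equality only for $E_8$.

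The positive metric then has an integral Gram matrix, which can happen only at isolated points of the moduli space. At all other points the $\mathbb Z_{4B}$ model has a tachyon. In particular, it has no stable region like those of section 6.1.

## 7. Conclusions

We have determined in which dimensions a critical type 0 orientifold with constant dilaton can be free of both tachyons and massless tadpoles. Such a model cannot contain space-filling branes, and it does not exist in ten dimensions. It exists in all dimensions $3\le D\le9$, and for $D\le8$ it can be chosen classically stable on an open region of moduli space.

Compared with the models of [3], the first source for the dilaton is postponed from the disk to one loop. The price is the loss of the charged fermions, and by (3.3) this price cannot be avoided. The one-loop vacuum energy is finite, but we do not claim that it vanishes, and in nine dimensions it does not. It will in general also give a potential to the moduli of Table 2. Whether this potential has a minimum inside the region (4.13), and whether there are tadpole-free models without such moduli, are questions that we leave open.

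## Appendix

Here we prove (5.5). Define

$$
Z(\tau)=\frac{|\theta_2|^{10}+|\theta_3|^{10}+|\theta_4|^{10}}{2|\eta|^{24}},\qquad k(t)=\frac{\theta_4^5}{\eta^{12}}(2it),\qquad h(t)=\int_{-1/2}^{1/2}d\tau_1\,Z(\tau_1+it)-k(t).
$$

By (5.3) we have $2(\mathcal T+\mathcal K)=I_1+I_2-I_3$, where

$$
I_1=\int_1^\infty\frac{dt}{t^{11/2}}\,h(t),\qquad I_2=\int_{\mathcal F,\ \tau_2<1}\frac{d^2\tau}{\tau_2^{11/2}}\,Z(\tau),\qquad I_3=\int_0^1\frac{dt}{t^{11/2}}\,k(t). \tag{A.1}
$$

The expansion of $Z$ in $q$ and $\bar q$ has non-negative coefficients, so $Z(\tau)\le Z(i\tau_2)$. At $\tau=i$ we have $\theta_2=\theta_4=2^{-1/4}\theta_3$, $\eta=2^{-1/2}\theta_3$ and $\theta_3>1+2e^{-\pi}>1.0864$. Hence

$$
Z(i)=2^{11}\,(1+2^{-3/2})\,\theta_3(i)^{-14}<870 . \tag{A.2}
$$

**i.)** The function $h(t)=2\sum e^{-\pi tM^2}$ is a sum over physical states. It is non-increasing because there is no tachyon. From $\theta_4(2i)\ge1-2e^{-2\pi}$ and $\eta(2i)^{-12}\ge e^{2\pi}$ we get $k(1)\ge e^{2\pi}-10>525$. Therefore $h(1)<345$, and

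$$
I_1<\tfrac29\cdot345<77 .
$$

**ii.)** The part of $\mathcal F$ with $\tau_2<1$ has Euclidean area $1-\frac{\sqrt3}4-\frac\pi6<0.0434$. In this region $y=1/\tau_2$ lies between $1$ and $2/\sqrt3$. The function $\tau_2^{-7/2}Z$ is modular invariant, and $e^{-2\pi y}Z(iy)$ is decreasing. Thus

$$
\tau_2^{-11/2}Z(\tau)\le y^{-3/2}Z(iy)\le e^{2\pi(y-1)}Z(i)<2.65\cdot870 ,
$$

which gives $I_2<101$.

**iii.)** A modular transformation gives $k(t)=(2t)^{7/2}\,(\theta_2^5/\eta^{12})(i/2t)$. The last factor has a positive expansion with first term $32\,e^{-\pi/(8t)}$. Hence

$$
I_3>2^{17/2}\int_0^1\frac{dt}{t^2}\,e^{-\pi/(8t)}=2^{17/2}\,\frac8\pi\,e^{-\pi/8}>620 .
$$

Altogether $2(\mathcal T+\mathcal K)<-442$. Inserting this into (5.4) gives (5.5).
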